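\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Daugavet property and approximation constants]{Daugavet property and approximation constants in projective tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $L$-embedded space with the Daugavet property and let $Y\neq\{0\}$. If $X$ or $Y$ has the $\lambda$-bounded approximation property, then the Daugavet index of thickness of $X\pten Y$ is at least $1+1/\lambda$. We prove that this bound is attained for every $\lambda\geq1$, even when both $X^{**}$ and $Y$ have the $\lambda$-bounded approximation property. With no approximation hypothesis, the index of $X\pten X$ can be equal to $1$.
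\end{abstract}

\maketitle

\section{Introduction}

The Daugavet property of a Banach space $X$ is the validity of the identity
\[
\|I+T\|=1+\|T\|
\]
for all rank-one operators $T$ on $X$. The basic examples are $C[0,1]$ and $L_1[0,1]$, and the geometric theory starts with \cite{kssw}. Rueda Zoca \cite{rz} introduced an index $\T(X)\in[0,2]$ which equals $2$ exactly when $X$ has the Daugavet property.

Werner \cite[Section 6]{wer} asked whether the property passes to tensor products. Rueda Zoca \cite[Theorem 3.7]{rz} proved that $X\pten Y$ has it if $X$ is a separable $L$-embedded space with the Daugavet property, $Y\neq\{0\}$, and $X^{**}$ or $Y$ has the metric approximation property (MAP). This was extended to density $\omega_1$ in \cite[Theorem 4.2]{lr}. Up to that density, the MAP of $X$ yields the weak operator Daugavet property \cite[Theorem 3.1]{djr}, and a recent version of this fact with no density restriction is quoted in \cite[Section 1]{ham1}. For preduals of diffuse semifinite von Neumann algebras no approximation hypothesis is needed \cite{qll}. In the negative direction, Hamad \cite{ham2} solved Werner's problem with a Daugavet space whose projective tensor square fails the property. His space has the MAP, so it is not $L$-embedded.

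The aim of this paper is to find the exact role of the approximation hypothesis in Rueda Zoca's theorem. Let $X$ be an $L$-embedded space with the Daugavet property, of any density. In Theorem \ref{lower} we show that
\begin{equation}\label{main}
\T(X\pten Y)\geq 1+\frac1\lambda
\end{equation}
whenever $X$ or $Y$ has the $\lambda$-bounded approximation property ($\lambda$-BAP), and that $\T(X\pten Y)\geq1$ always. The case $\lambda=1$ contains the tensor product theorems of \cite{rz,lr} and covers \cite[Question 1]{rz}; we claim no priority for that case.

Our main result is that \eqref{main} is optimal over the whole range. In Theorem \ref{sharp} we obtain equality for every $\lambda$, with separable spaces such that $X^{**}$ and $Y$ \emph{both} have the $\lambda$-BAP. Thus, for no $\lambda>1$ can the MAP be replaced by the $\lambda$-BAP in Rueda Zoca's theorem. Theorem \ref{square} settles the endpoint $\lambda=\infty$ by an example with $\T(X\pten X)=1$. In particular, Werner's problem has a negative answer among $L$-embedded spaces.

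Theorem \ref{sharp} requires an $L$-embedded space which has the BAP and fails the MAP. In Section \ref{secren} we obtain one by renorming $L_1$ with the help of Kazhdan's property (T). The examples are assembled in Section \ref{secopt}, and Section \ref{secrem} contains two consequences and a question.

\section{Notation and preliminaries}

All spaces are real. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$. A slice of $B_X$ is a set $\{x\in B_X:f(x)>1-\alpha\}$ with $f\in S_{X^*}$ and $0<\alpha<1$. The Bochner space over $[0,1]$ is denoted by $L_1(F)$.

Tensors always carry the projective norm, for which we refer to \cite{rya}. The dual of $X\pten Y$ is the space of bounded bilinear forms, identified with $L(X,Y^*)$. The ball of $X\pten Y$ is the closed convex hull of $\{x\otimes y:x\in B_X,\ y\in B_Y\}$. A space has the \emph{$\lambda$-BAP} if its identity is a pointwise limit of a net of finite-rank operators of norm at most $\lambda$. The MAP is the $1$-BAP.

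The space $X$ has the Daugavet property if and only if $\sup_{y\in S}\|x+y\|=2$ for every $x\in S_X$ and every slice $S$ \cite[Lemma 2.2]{kssw}. The \emph{Daugavet index of thickness} $\T(X)$ is the infimum of those $r>0$ for which finitely many balls of radius $r$, centred in $S_X$, cover some non-empty relatively weakly open subset of $B_X$ \cite[Section 4]{rz}.

The space $X$ is \emph{$L$-embedded} if $X^{**}=X\oplus_1X_s$ for some subspace $X_s$. This subspace is unique, so it is invariant under the second adjoint of every surjective linear isometry of $X$. We denote by $\mathcal D$ the class of non-zero $L$-embedded spaces with the Daugavet property.

We shall use the following known results.

\begin{enumerate}
\item[(F1)] If $X$ has the Daugavet property, $X_0\subseteq X$ is finite-dimensional and $\varepsilon>0$, then every slice contains an $x$ with $\|v+tx\|\geq(1-\varepsilon)(\|v\|+|t|)$ for all $v\in X_0$ and $t\in\mathbb R$ \cite[Lemma 2.8]{kssw}.

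\item[(F2)] Every non-empty relatively weakly open subset of a unit ball contains a convex combination of slices (Bourgain's lemma, \cite[Lemma II.1]{ggms}).

\item[(F3)] The class $\mathcal D$ is stable under $\ell_1$-sums, and it contains $L_1(F)$ for every separable reflexive $F\neq\{0\}$. See \cite{kssw} for the Daugavet property and \cite[Chapter IV]{hww} for $L$-embeddedness. The decomposition of $L_1(F)^{**}$ is the vector-valued Yosida--Hewitt theorem \cite[Chapter VIII]{cv}.

\item[(F4)] For finite families $(x_i)$ in $C(K_1)$ and $(y_i)$ in $C(K_2)$, Grothendieck's inequality \cite[Section 2]{pis} states that
\[
\Big\|\sum x_i\otimes y_i\Big\|\leq K_G\Big\|\sum x_i^2\Big\|_\infty^{1/2}\Big\|\sum y_i^2\Big\|_\infty^{1/2}.
\]

\item[(F5)] The group $\Gamma=SL_3(\mathbb Z)$ is finitely generated, residually finite and has property (T) \cite[Chapters 1 and 2]{bhv}. Fix a symmetric probability $\mu$ on $\Gamma$ with finite generating support and $\mu(1)\geq1/2$, and let $\mu_N$ be its $N$-th convolution power. There is $0<\rho<1$ such that $0\leq\pi(\mu)\leq\rho I$ for every orthogonal representation $\pi$ without non-zero invariant vectors. For the regular representation this gives $\mu_N(\gamma)\leq\rho^N$. Moreover, by Delorme's theorem, every function conditionally of negative type on $\Gamma$ has the form $\gamma\mapsto\|v-\pi(\gamma)v\|^2$ for some such $\pi$ and some vector $v$.
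\end{enumerate}

\section{A lower bound for the Daugavet index of thickness}

We begin with a description of $\mathcal D$. It appears in \cite[Theorem 3.4]{rz} for separable spaces and in \cite[Theorem 4.1]{lr} for density $\omega_1$; the sufficiency goes back to \cite{bm}. We give a proof valid in any density.

\begin{lemma}\label{norming}
A non-zero $L$-embedded space $X$ has the Daugavet property if and only if $\|f\|=\sup\{u(f):u\in B_{X_s}\}$ for every $f\in X^*$.
\end{lemma}

\begin{proof}
Consider a slice $S=\{x\in B_X:f(x)>1-\alpha\}$. If the condition holds, there is $u\in S_{X_s}$ with $u(f)>1-\alpha$. By Goldstine's theorem $u$ lies in the weak-star closure of $S$. Hence $\sup_{y\in S}\|x+y\|\geq\|x+u\|=2$ for every $x\in S_X$.

Conversely, assume the Daugavet property. By (F1) there is a sequence $(x_n)$ in $S$ such that
\[
\Big\|v+\sum_{n>k}t_nx_n\Big\|\geq\theta_k\Big(\|v\|+\sum_{n>k}|t_n|\Big),\qquad \theta_k=\prod_{n>k}(1-2^{-n}),
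\]
for all $k$, all $v\in\linspan\{x_1,\dots,x_k\}$ and all finitely supported $(t_n)$. Let $X_0$ be the closed span of $(x_n)$ and let $u\in X_0^{\perp\perp}$ be a weak-star cluster point of the sequence. Then $u(f)\geq1-\alpha$. Separating $v+\conv\{x_n:n>k\}$ from the open ball of radius $\theta_k(\|v\|+1)$, we get $\|v+u\|\geq\theta_k(\|v\|+1)$. Since $\theta_k\to1$, it follows that $\|v+u\|=\|v\|+1$ for all $v\in X_0$.

Write $u=x+s$ with $x\in X$ and $s\in X_s$. For $v\in X_0$ we have
\[
\|v+x\|+\|s\|=\|v\|+1=\|v\|+\|x\|+\|s\|.
\]
If $x\neq0$, then $X_0+\mathbb Rx=X_0\oplus_1\mathbb Rx$, and the bidual of this subspace is $X_0^{\perp\perp}\oplus_1\mathbb Rx$. This gives $1\geq\|s\|=\|u-x\|=1+\|x\|$, which is absurd. So $u\in B_{X_s}$.
\end{proof}

The next consequence is a variant of \cite[Corollary 2.4]{bm}.

\begin{lemma}\label{quot}
Let $W\in\mathcal D$ and let $G$ be a proper closed subspace with $G^{\perp\perp}=G\oplus_1(G^{\perp\perp}\cap W_s)$. Then $W/G\in\mathcal D$. This applies when $G$ is reflexive, and in that case $(W/G)^{**}=(W/G)\oplus_1W_s$.
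\end{lemma}

\begin{proof}
We have $(W/G)^{**}=(W/G)\oplus_1W_s/(G^{\perp\perp}\cap W_s)$. Every $f\in G^\perp$ is normed by $B_{W_s}$, hence by the ball of the second summand. Apply Lemma \ref{norming}.
\end{proof}

For $z\in X\pten Y$ put
\[
|z|=\sup\{\langle T,z\rangle: T\in L(X,Y^*)\text{ of finite rank},\ \|T\|\leq1\}.
\]
This is a seminorm with $|z|\leq\|z\|$. If $X$ or $Y$ has the $\lambda$-BAP, then $|z|\geq\|z\|/\lambda$: compose a bilinear form which norms $z$ with the approximating operators. The following lemma adapts the bidual argument of \cite[Section 4]{llr} and \cite{rz} to this seminorm.

\begin{lemma}\label{step}
Let $X\in\mathcal D$, $Y\neq\{0\}$, $z_1,\dots,z_n\in X\pten Y$ and $t,\varepsilon>0$. Every slice $S$ of $B_{X\pten Y}$ contains a $v$ such that $|z_i+tv|>|z_i|+t-\varepsilon$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that the $z_i$ are finite tensors. Let $S$ be given by a norm-one form $B$ and by $\alpha$. Choose $y\in S_Y$ with $\|B(\cdot,y)\|>1-\alpha$. By Lemma \ref{norming}, choose $u\in S_{X_s}$ with $u(B(\cdot,y))>1-\alpha$. Take norm-one functionals $y^*$ on $Y$ and $u^*$ on $X_s$ with $y^*(y)=u^*(u)=1$.

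Fix finite-rank contractions $T_i:X\to Y^*$ with $\langle T_i,z_i\rangle>|z_i|-\varepsilon$. Let $F\subseteq Y^*$ be the finite-dimensional space spanned by $y^*$ and their ranges. The map
\[
x+s\longmapsto T_ix+u^*(s)y^*
\]
is a contraction from $X\oplus_1X_s$ to $F$. As $F$ is finite-dimensional, $L(X,F)^{**}=L(X^{**},F)$. By Goldstine's theorem the above map is a pointwise limit of second adjoints of contractions from $X$ to $F$. Hence there are contractions $U_i:X\to F$ with
\[
\langle U_i,z_i\rangle+t\,(U_i^{**}u)(y)>|z_i|+t-\varepsilon .
\]
Now take $v=x\otimes y$, with $x\in B_X$ in a sufficiently small weak-star neighbourhood of $u$.
\end{proof}

\begin{theorem}\label{lower}
Let $X$ be an $L$-embedded space with the Daugavet property and let $Y\neq\{0\}$. Then $\T(X\pten Y)\geq1$. If one of $X$, $X^{**}$, $Y$ has the $\lambda$-BAP, then $\T(X\pten Y)\geq1+1/\lambda$.
\end{theorem}

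\begin{proof}
Let $z_1,\dots,z_n$ be unit vectors, let $\varepsilon>0$, and let $O$ be a non-empty relatively weakly open subset of the ball. By (F2), $O$ contains a convex combination of slices $\sum_{k=1}^mt_kS_k$ with all $t_k>0$. Applying Lemma \ref{step} successively $m$ times, we find $v_k\in S_k$ such that $v=\sum t_kv_k\in O$ satisfies
\[
\|v-z_i\|\geq|-z_i+v|>|z_i|+1-\varepsilon\qquad(1\leq i\leq n).
\]
Both assertions follow, because the $\lambda$-BAP passes from $X^{**}$ to its $1$-complemented subspace $X$.
\end{proof}

\section{A renorming of $L_1$}\label{secren}

The norm constructed here is a measurable analogue of the Lipschitz-free norm over a graph with truncated metric. The approximation problem for such free spaces goes back to Kalton \cite{kal}; see Remark \ref{rembap} for recent work. The use of almost invariant measures on the square of a probability space is borrowed from the theory of rigid actions \cite{ioa}.

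We keep the notation of (F5). Actions on functions are written $(\gamma f)(x)=f(\gamma^{-1}x)$.

\begin{lemma}\label{kazhdan}
For every $\eta>0$ there is a finite symmetric generating set $\Sigma\subseteq\Gamma$ with the following property. Let $\Gamma$ act by homeomorphisms on a compact space $\Omega$, let $\Phi$ be an operator from $C(\Omega)$ to a Banach space, and let $\varphi\in C(\Omega)$ take its values in an interval of length one. Then, for every $N$,
\[
\Big\|\Phi\varphi-\sum_\gamma\mu_N(\gamma)\Phi(\gamma\varphi)\Big\|\leq\frac{1+\eta}2\max_{\sigma\in\Sigma}\|\Phi\sigma-\Phi\|.
\]
\end{lemma}

\begin{proof}
Choose $n$ with $(1-\rho^n)^{-1}\leq1+\eta$ and let $\Sigma$ be the support of $\mu_n$. Given a norm-one functional $\xi$ on the target space, consider the measure $m=\Phi^*\xi$ and put $\psi(\gamma)=\|m-\gamma m\|$. The total variation distance is $\Gamma$-invariant and, being an $L_1$-distance, conditionally of negative type. So $\psi(\gamma)=\|v-\pi(\gamma)v\|^2$ as in (F5), and
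\[
\sum_\gamma\mu_N(\gamma)\psi(\gamma)=2\|v\|^2-2\langle\pi(\mu)^Nv,v\rangle
\]
lies between $2(1-\rho^N)\|v\|^2$ and $2\|v\|^2$. Comparing $N$ with $n$, we get
\[
\sum_\gamma\mu_N(\gamma)\psi(\gamma)\leq(1+\eta)\max_{\sigma\in\Sigma}\psi(\sigma)\leq(1+\eta)\max_{\sigma\in\Sigma}\|\Phi\sigma-\Phi\|.
\]
Finally, $m-\gamma^{-1}m$ annihilates the constants, so $|m(\varphi-\gamma\varphi)|\leq\psi(\gamma)/2$. Average over $\gamma$ and take the supremum over $\xi$.
\end{proof}

\begin{proposition}\label{renorm}
Let $\lambda\geq1$ and $0<\varepsilon\leq1/2$. There exist a compact metric space $K$ with a non-atomic probability, conditional expectations $(E_k)_{k\geq0}$ onto an increasing generating sequence of finite algebras, a number $1<p\leq2$, renormings $R$ of $L_1(K)$ and $V$ of $C(K)$, and a tensor $z\in R\otimes V$ with the following properties. Here $H=L_p(K)$ and $j:H\to R$ is the inclusion.
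\begin{enumerate}
\item[(a)] $R\in\mathcal D$, $\|f\|_R\leq\|f\|_1\leq\lambda\|f\|_R$ and $\|g\|_\infty\leq\|g\|_V\leq\lambda\|g\|_\infty$.
\item[(b)] $1-\varepsilon\leq\|z\|\leq1$.
\item[(c)] For all $k\geq0$ and $\delta>0$ there are $k'>k$ and $\beta\in(E_{k'}-E_k)H\otimes V$ such that
\[
\|\beta\|_{H\pten V}\leq1+\varepsilon,\qquad\|z-(j\otimes I)\beta\|_{R\pten V}\leq\frac1\lambda+\varepsilon,
\]
and $\|(\Lambda\otimes I)\beta\|\leq\delta\|\Lambda\|$ for every $d$ and every operator $\Lambda:H\to\ell_\infty^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Sigma$ from Lemma \ref{kazhdan} with $\eta=\varepsilon/4$, and let $|\gamma|$ be the associated word length. Fix integers $\ell\geq2\lambda/\varepsilon$ and $M\geq1/\varepsilon$. Let $Q$ be a finite quotient of $\Gamma$ into which $\{\gamma:|\gamma|\leq\ell\}$ maps injectively. Choose $p\in(1,2]$ with $(M|Q|)^{1-1/p}\leq1+\varepsilon$.

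Let $K=\{1,\dots,M\}^\Gamma\times Q$, with the product of the uniform probabilities. The group acts by the measure-preserving homeomorphisms $\gamma(s,q)=(s(\gamma^{-1}\,\cdot),\gamma q)$. We call $K_q=\{1,\dots,M\}^\Gamma\times\{q\}$ a \emph{fibre}. Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ and let $E_k$ be the conditional expectation given $q,s(\gamma_1),\dots,s(\gamma_k)$.

\smallskip
\emph{Step 1: the norms.} Let $R$ be $L_1(K)$ with the quotient norm induced by the surjection
\[
D\big(f_0,(f_\sigma)_{\sigma\in\Sigma}\big)=f_0+\frac\lambda2\sum_{\sigma\in\Sigma}(f_\sigma-\sigma f_\sigma),
\]
defined on the $\ell_1$-sum $W$ of $1+|\Sigma|$ copies of $L_1(K)$. Let $V$ be $C(K)$ with the norm
\[
\|g\|_V=\max\Big\{\|g\|_\infty,\ \frac\lambda2\max_{\sigma\in\Sigma}\|g-\sigma g\|_\infty\Big\}.
\]
The definitions give the inequalities in (a), as well as
\begin{equation}\label{dipole}
\|f-\sigma f\|_R\leq\frac2\lambda\|f\|_1\quad(\sigma\in\Sigma),\qquad\Big|\int fg\Big|\leq\|f\|_R\|g\|_V .
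\end{equation}
Each $\sigma$ is a surjective isometry of $L_1(K)$, so $D^{**}$ maps $W_s$ into $L_1(K)_s$. If $w+u\in(\ker D)^{\perp\perp}$ with $w\in W$ and $u\in W_s$, then $Dw+D^{**}u=0$, whence $Dw=0$. Lemma \ref{quot} now gives $R\in\mathcal D$.

\smallskip
\emph{Step 2: extension from a fibre.} Put $\tau(\gamma)=\max\{0,1-|\gamma|/\ell\}$ and $Ug=\sum_\gamma\tau(\gamma)\gamma g$. Suppose that $g\in C(K)$ is supported in one fibre. The functions $\gamma g$ with $|\gamma|\leq\ell$ are then supported in distinct fibres. Therefore $\|Ug\|_\infty\leq\|g\|_\infty$, and $Ug=g$ on the original fibre.

A left or right translate of $\tau$ by an element of $\Sigma$ is supported in $\{|\gamma|\leq\ell\}$ and differs from $\tau$ by at most $1/\ell$. Thus both $\sigma Ug-Ug$ and $U\sigma g-Ug$ have supremum norm at most $\|g\|_\infty/\ell$. Consequently
\begin{equation}\label{tent}
\|Ug\|_V\leq\|g\|_\infty,\qquad\|U\sigma g-Ug\|_V\leq\frac\lambda\ell\|g\|_\infty\quad(\sigma\in\Sigma).
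\end{equation}

\smallskip
\emph{Step 3: an almost invariant operator.} Let $\Omega=\bigcup_qK_q\times K_q$ with the diagonal action, and extend functions on $\Omega$ by zero to $K\times K$. For $h\in C(\Omega)$ define
\[
\Phi_0h\in L_1(K;V)=L_1(K)\pten V,\qquad(\Phi_0h)(x)=U\big(h(x,\cdot)\big).
\]
Let $\iota:L_1(K)\to R$ be the identity and put $\Phi=(\iota\otimes I)\Phi_0$. By \eqref{tent}, $\Phi_0$ and $\Phi$ are contractions. Since $\Phi_0(\sigma h)(x)=U\sigma\big(h(\sigma^{-1}x,\cdot)\big)$, \eqref{tent} also gives $\|\Phi_0\sigma-(\sigma\otimes I)\Phi_0\|\leq\lambda/\ell$. By \eqref{dipole}, $\|\iota\sigma-\iota\|\leq2/\lambda$. Hence
\[
\|\Phi\sigma-\Phi\|\leq\frac2\lambda+\frac\lambda\ell\leq\frac2\lambda+\frac\varepsilon2\qquad(\sigma\in\Sigma).
\]
Define $\varphi((s,q),(t,q))=\one_{\{s(1)=t(1)\}}-1/M$, where $1$ is the identity of $\Gamma$, and put $z=\Phi\varphi$. Lemma \ref{kazhdan} yields, for every $N$,
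\begin{equation}\label{walk}
\Big\|z-\sum_\gamma\mu_N(\gamma)\Phi(\gamma\varphi)\Big\|\leq\Big(1+\frac\varepsilon4\Big)\Big(\frac1\lambda+\frac\varepsilon4\Big)\leq\frac1\lambda+\frac{3\varepsilon}4 .
\end{equation}
Clearly $\|z\|\leq1$. The form $(f,g)\mapsto\int fg$ has norm at most one by \eqref{dipole}, and its value at $z$ is $\int\varphi(x,x)\,dx=1-1/M$. This proves (b).

\smallskip
\emph{Step 4: proof of} (c). Let $\chi_{\gamma,b,q}$ be the indicator of $\{(s,q)\in K_q:s(\gamma)=b\}$ and put $u_{\gamma,b,q}=\chi_{\gamma,b,q}-M^{-1}\one_{K_q}$. Since $\sum_b\chi_{\gamma,b,q}=\one_{K_q}$, we have
\[
\beta_\gamma:=\Phi_0(\gamma\varphi)=\sum_{b,q}\chi_{\gamma,b,q}\otimes Uu_{\gamma,b,q}=\sum_{b,q}u_{\gamma,b,q}\otimes U\chi_{\gamma,b,q}.
\]
The first expression shows that $\|\beta_\gamma\|_{H\pten V}\leq(M|Q|)^{1-1/p}\leq1+\varepsilon$. Define the finite sum
\[
\beta=\sum_{\gamma\notin\{\gamma_1,\dots,\gamma_k\}}\mu_N(\gamma)\beta_\gamma .
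\]
Then $\|\beta\|_{H\pten V}\leq1+\varepsilon$. The second expression for $\beta_\gamma$ shows that $\beta\in(E_{k'}-E_k)H\otimes V$ for large $k'$. By \eqref{walk},
\[
\|z-(j\otimes I)\beta\|\leq\frac1\lambda+\frac{3\varepsilon}4+k\rho^N.
\]

For fixed $b$ and $q$, the functions $u_{\gamma,b,q}$, $\gamma\in\Gamma$, are orthogonal and lie in the unit ball of $L_2(K)$. If $\Lambda:H\to\ell_\infty^d$, then Bessel's inequality and $\|\cdot\|_p\leq\|\cdot\|_2$ give $\|\sum_\gamma(\Lambda u_{\gamma,b,q})^2\|_\infty\leq\|\Lambda\|^2$. Also $\|\sum_\gamma(\mu_N(\gamma)U\chi_{\gamma,b,q})^2\|_\infty\leq\rho^N$. By (F4) and (a),
\[
\|(\Lambda\otimes I)\beta\|\leq\lambda K_GM|Q|\rho^{N/2}\|\Lambda\|.
\]
It remains to take $N$ large.
\end{proof}

\section{Optimality of the bound}\label{secopt}

We first explain how the index will be estimated from above. Call a non-empty convex set $A\subseteq B_X$ \emph{attracting} if there are $f\in S_{X^*}$ and $c\geq4$ such that
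\begin{equation}\label{attr}
\dist(x,A)^2\leq c\,(1-f(x))\qquad(x\in B_X).
\end{equation}
The points satisfying this inequality form a closed convex set, so it is enough to check it on a set whose closed convex hull is $B_X$. It holds automatically at points of $B_X$ where $f\leq0$. In particular, an attracting set in one summand of an $\ell_1$-sum is attracting in the sum.

\begin{lemma}\label{upper}
Let $A\subseteq B_X$ and $A'\subseteq B_Y$ be attracting and let $0\neq z\in B_{X\pten Y}$. If $\|z+x\otimes y\|\leq r$ for all $x\in A$ and $y\in A'$, then $\T(X\pten Y)\leq r+1-\|z\|$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the corresponding functionals, with a common constant $c$, and put $A''=\conv\{x\otimes y:x\in A,\ y\in A'\}$. If $x\in B_X$, $y\in B_Y$ and $f(x),g(y)>0$, then
\[
\dist(x\otimes y,A'')\leq\dist(x,A)+\dist(y,A')\leq2\sqrt{c\,(1-f(x)g(y))}.
\]
If $f(x),g(y)<0$, change both signs. So $A''$ satisfies \eqref{attr} with $f\otimes g$ and $4c$. The slice defined by $f\otimes g$ and $\alpha$ is therefore contained in the ball with centre $-z/\|z\|$ and radius $r+1-\|z\|+2\sqrt{c\alpha}$. Let $\alpha\to0$.
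\end{proof}

Fix a unit vector $e\in\ell_2^2$. Given a Banach space $V$, let $\widetilde V$ be $\ell_2^2\oplus V$ with unit ball
\[
\overline{\conv}\big(B_{\ell_2^2}\cup(e+B_V)\cup(-e+B_V)\big).
\]
Both summands keep their norms and both coordinate projections are contractive. For an operator $T$ on $V$, the operator $I\oplus T$ on $\widetilde V$ has norm at most $\max\{1,\|T\|\}$.

From now on, $a$ denotes a unit vector of $\ell_2^2$ different from $\pm e$, and $a^*(b+v)=\langle a,b\rangle$ for $b\in\ell_2^2$, $v\in V$. Checking the three sets which generate the ball, we obtain
\begin{equation}\label{expose}
\|x-a\|^2\leq\frac4{1-|\langle a,e\rangle|}\,(1-a^*(x))\qquad(x\in B_{\widetilde V}).
\end{equation}
Thus $\{a\}$ is attracting. Next, $e\otimes e+h\otimes v$ is the average of $(e+h)\otimes(e+v)$ and $(e-h)\otimes(e-v)$. Hence $e\otimes e+\beta$ lies in the ball of $\widetilde H\pten\widetilde V$ whenever $\beta\in B_{H\pten V}$. By the triangle inequality, for any spaces $H,V$ and any $\beta\in H\pten V$,
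\begin{equation}\label{absorb}
\|a\otimes a+\beta\|_{\widetilde H\pten\widetilde V}\leq\max\{1,\|\beta\|\}+2\|a-e\|.
\end{equation}

Both examples come from the following gluing construction.

\begin{lemma}\label{glue}
Let $R\in\mathcal D$ be separable. For $m,n\geq1$ let $H_m$ and $F_{m,n}$ be non-zero separable reflexive spaces, $j_m:H_m\to R$ contractions, $H_{m,n}\subseteq H_m$ closed subspaces, and $\Lambda_{m,n}:H_{m,n}\to F_{m,n}$ operators with $\|\Lambda_{m,n}u\|\geq2^{m+n}\|u\|$. Let $(\phi_n)$ enumerate the $L_1$-normalised indicators of the dyadic subintervals of $[0,1]$. Put
\[
F=\Big(\bigoplus_{m,n}F_{m,n}\Big)_2,\qquad W=\Big(\bigoplus_mL_1(\widetilde H_m)\Big)_1\oplus_1L_1(F)\oplus_1R,
\]
and let $G\subseteq W$ be the closed span of the vectors
\begin{equation}\label{rel}
(\phi_n\otimes u,\ \one\otimes\Lambda_{m,n}u,\ -j_mu),\qquad u\in H_{m,n},
\end{equation}
where the first entry lies in $L_1(\widetilde H_m)$. Let $X=W/G$. Denote by $i_{m,n}:\widetilde H_m\to X$ and $\theta:F\to X$ the contractions which send $h$ and $y$ to the classes of $\phi_n\otimes h$ and $\one\otimes y$, respectively. Then:
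\begin{enumerate}
\item[(i)] $R$ embeds canonically in $X$ as a $1$-complemented subspace, and $j_m-i_{m,n}=\theta\Lambda_{m,n}$ on $H_{m,n}$;
\item[(ii)] $X$ is separable, $X\in\mathcal D$ and $X^{**}=X\oplus_1W_s$;
\item[(iii)] $\conv\{i_{m,n}a:n\geq1\}$ is attracting for each $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $P_m:\widetilde H_m\to H_m$ be the coordinate projection. The contraction
\[
((g_m),g,r)\longmapsto\sum_mj_mP_m\int g_m+r
\]
from $W$ to $R$ vanishes on $G$ and fixes $R$. This proves the first assertion, and the second restates \eqref{rel}.

(ii). Let $F'$ be the $\ell_2$-sum of the closed subspaces $\Lambda_{m,n}H_{m,n}$. If $y=(\Lambda_{m,n}u_{m,n})\in F'$, then $\sum\|u_{m,n}\|\leq\|y\|$. So the map which sends $y$ to the sum of the corresponding vectors \eqref{rel} is an isomorphism of $F'$ onto $G$. Thus $G$ is reflexive, and (F3) and Lemma \ref{quot} apply.

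(iii). The functional $((g_k),g,r)\mapsto a^*(\int g_m)$ vanishes on $G$ and defines $f\in S_{X^*}$. The ball $B_X$ is the closed convex hull of the sets $i_{m,n}(B_{\widetilde H_m})$, $n\geq1$, and of the images of the balls of the other summands of $W$. On the former sets \eqref{attr} follows from \eqref{expose}. On the latter, $f$ vanishes.
\end{proof}

We start with the case in which no approximation property is assumed.

\begin{theorem}\label{square}
There are a separable $L$-embedded space $X$ with the Daugavet property and a separable reflexive space $Y$ such that
\[
\T(X\pten X)=\T(X\pten Y)=1.
\]
\end{theorem}

\begin{proof}
Call a tensor \emph{null} if every product of two functionals annihilates it. Null tensors vanish when one of the factors has the approximation property. If $E_0$ fails that property, then $E_0^*\pten E_0$ contains a non-zero null tensor \cite[Section 4.1]{rya}. By \cite{enf} we can take such an $E_0$ separable and reflexive. Then, for $E=E_0^*\oplus_2E_0$, there is a null tensor $w\in E\pten E$ of norm one. By Zippin's theorem \cite{zip} there is an isomorphic embedding $\Lambda$ of $E$ into a reflexive space $F_0$ with a basis.

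Apply Lemma \ref{glue} with $R=L_1(E)$, $H_m=H_{m,n}=E$ and $F_{m,n}=F_0$. Take $j_m=j$ to be the embedding as constant functions, and $\Lambda_{m,n}$ a large multiple of $\Lambda$. Write $i_n=i_{1,n}$.

The tensors $(\Lambda\otimes I)w$ and $(I\otimes\Lambda)w$ are null, hence zero. By (i), $j-i_n|_E$ factors through $\Lambda$. Therefore
\[
z:=(j\otimes j)w=(i_n\otimes i_k)w\qquad\text{for all }n,k.
\]
Moreover $\|z\|=1$, since $j(E)$ is $1$-complemented in $X$. By \eqref{absorb},
\[
\|z+i_na\otimes i_ka\|=\|(i_n\otimes i_k)(w+a\otimes a)\|\leq1+2\|a-e\|.
\]
Now (iii) and Lemma \ref{upper} give $\T(X\pten X)\leq1+2\|a-e\|$. Let $a\to e$ and use Theorem \ref{lower}.

For $Y=\widetilde E$ the same argument applies to $z=(j\otimes I)w=(i_n\otimes I)w$ and the attracting set $\{a\}\subseteq B_Y$.
\end{proof}

For finite $\lambda$ we must also control the bidual. Call a family of Banach spaces \emph{uniform} if for all $n$ and $\varepsilon>0$ there is $N$ with this property: given $n$ vectors in the ball of a member of the family, some contraction of rank at most $N$ moves each of them by at most $\varepsilon$. This is the metric form of the uniform approximation property.

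Ultrapowers of a member of a uniform family have the MAP, as one sees by taking ultraproducts of these contractions. Hence its bidual has the MAP, being $1$-complemented in an ultrapower \cite[Section 6]{hei}. The next lemma is of a known type (compare \cite[Section 9]{hei}); we prove it because we need the constant one.

\begin{lemma}\label{uniform}
The $\ell_p$-sums, $1\leq p<\infty$, of members of a uniform family form a uniform family.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ lie in the ball of $(\bigoplus_tF_t)_p$, and let $0<\varepsilon<1$. Put $w(t)=\max_i\|x_i(t)\|$, so that $\|w\|_p\leq n$, and discard the indices with $w(t)=0$. Choose contractions $T_t$ on $F_t$, of rank at most $N=N(n,\varepsilon)$, such that $y_{i,t}=T_tx_i(t)/w(t)$ is within $\varepsilon$ of $x_i(t)/w(t)$.

Using Auerbach bases and compactness, we split the indices into at most $N'(n,N,\varepsilon)$ classes with the following property. In each class $J$ there are $t_0\in J$ and isomorphisms $A_t:\ran T_t\to\ran T_{t_0}$, $t\in J$, with $\|A_t\|,\|A_t^{-1}\|\leq1+\varepsilon$ and $\|A_ty_{i,t}-y_{i,t_0}\|\leq\varepsilon$. For $t\in J$ define
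\[
(Tx)(t)=w(t)\,A_t^{-1}\,\frac{\sum_{s\in J}w(s)^{p-1}A_sT_sx(s)}{\sum_{s\in J}w(s)^p}.
\]
The rank of $T$ is at most $NN'$, and H\"older's inequality gives $\|T\|\leq(1+\varepsilon)^2$. For $x=x_i$ the fraction is an average of the vectors $A_sy_{i,s}$, so it is within $2\varepsilon$ of $A_ty_{i,t}$. Hence $\|Tx_i-x_i\|\leq5n\varepsilon$. Dividing $T$ by $(1+\varepsilon)^2$ completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{sharp}
For every $\lambda\geq1$ there are a separable $L$-embedded space $X$ with the Daugavet property and a separable space $Y$ such that $X$, $X^{**}$ and $Y$ have the $\lambda$-BAP and
\[
\T(X\pten Y)=1+\frac1\lambda .
\]
\end{theorem}

\begin{proof}
For $m\geq1$ apply Proposition \ref{renorm} with $\varepsilon_m=2^{-m}$, obtaining $R_m$, $V_m$, $H_m$, $j_m$, $z_m$ and $(E^m_k)_k$. Put
\[
R=\Big(\bigoplus_mR_m\Big)_1\in\mathcal D,\qquad Y=\Big(\bigoplus_m\widetilde V_m\Big)_1.
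\]
For each $m$ use (c) repeatedly, with $\delta=2^{-m-n-1}\varepsilon_m$ at the $n$-th step. This gives integers $0=k(m,0)<k(m,1)<\cdots$ and tensors $\beta_{m,n}\in H_{m,n}\otimes V_m$, where
\[
H_{m,n}=\big(E^m_{k(m,n)}-E^m_{k(m,n-1)}\big)H_m .
\]
As $H_{m,n}$ is finite-dimensional, there is an operator $\Lambda_{m,n}$ from $H_m$ to some $F_{m,n}=\ell_\infty^d$ which has norm at most $2^{m+n+1}$ and is bounded below by $2^{m+n}$ on $H_{m,n}$. By (c), $\|(\Lambda_{m,n}\otimes I)\beta_{m,n}\|\leq\varepsilon_m$. Let $X=W/G$ be the space which Lemma \ref{glue} associates with these data.

\smallskip
\emph{The index.} The spaces $R_m$ and $V_m$ are $1$-complemented in $X$ and $Y$, so $1-\varepsilon_m\leq\|z_m\|\leq1$ in $X\pten Y$. By (i),
\begin{align*}
z_m+i_{m,n}a\otimes a={}&\big(z_m-(j_m\otimes I)\beta_{m,n}\big)+(\theta\Lambda_{m,n}\otimes I)\beta_{m,n}\\
&+(i_{m,n}\otimes I)(\beta_{m,n}+a\otimes a),
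\end{align*}
where the second factors are taken in $\widetilde V_m$. By (c) and \eqref{absorb}, the norm of this tensor is at most
\[
\Big(\frac1\lambda+\varepsilon_m\Big)+\varepsilon_m+\big(1+\varepsilon_m+2\|a-e\|\big)
\]
for every $n$. Now (iii) and Lemma \ref{upper} give
\[
\T(X\pten Y)\leq1+\frac1\lambda+4\varepsilon_m+2\|a-e\|.
\]
Let $m\to\infty$ and $a\to e$. The reverse inequality will follow from Theorem \ref{lower} once the approximation properties are checked.

\smallskip
\emph{Approximation in $Y$ and $X$.} By (a), each $V_m$ has the $\lambda$-BAP. Hence so do $\widetilde V_m$ and $Y$.

Let $(D_r)$ be dyadic conditional expectations on $L_1[0,1]$, of increasing levels, such that $D_r$ fixes $\phi_1,\dots,\phi_r$. Define $T_r$ on the summands of $W$ as follows.
\begin{itemize}
\item For $m\leq r$, it is $D_r\otimes(I\oplus E^m_{k(m,r)})$ on $L_1(\widetilde H_m)$ and $E^m_{k(m,r)}$ on $R_m$. For $m>r$ it vanishes on both spaces.
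\item On $L_1(F)$ it is $D_r\otimes\Pi_r$, where $\Pi_r$ projects onto the coordinates with $m,n\leq r$.
\end{itemize}
These operators have finite rank, have norm at most $\lambda$ by (a), and converge pointwise to the identity. Moreover, $T_r$ fixes the vectors \eqref{rel} with $m,n\leq r$ and annihilates the others. So $T_rG\subseteq G$, and the induced operators show that $X$ has the $\lambda$-BAP.

\smallskip
\emph{Approximation in $X^{**}$.} We have $X^{**}=X\oplus_1W_s$, and $W_s$ is $1$-complemented in $W^{**}$. It therefore suffices to show that $W^{**}$ has the $\lambda$-BAP. Write $W=W_0\oplus_1R$. The space $R^{**}$ is $\lambda$-isomorphic to an $L_1$-space, so it has the $\lambda$-BAP.

The spaces $\ell_\infty^d$, $d\geq1$, form a uniform family: partition the coordinates into boundedly many sets on which the given vectors are almost constant, and average over each set. Uniformity is preserved on passing to closures of increasing unions of $1$-complemented members, and on passing from $H$ to $\widetilde H$. By Lemma \ref{uniform}, the space $F$ and the $L_p$-spaces $H_m$ form a uniform family, and hence so do $F$ and the $\widetilde H_m$.

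The step functions of a fixed dyadic level form a $1$-complemented subspace of $W_0$ which is an $\ell_1$-sum of copies of these spaces. Applying Lemma \ref{uniform} once more, we see that $\{W_0\}$ is uniform. Thus $W_0^{**}$ has the MAP, and the proof is complete.
\end{proof}

\section{Some remarks and open questions}\label{secrem}

\begin{remark}\label{rembap}
The space $R$ in the last proof belongs to $\mathcal D$, is $\lambda$-isomorphic to $L_1[0,1]$, and fails the $\lambda'$-BAP for every $\lambda'<\lambda$. Indeed, suppose that it has the $\lambda'$-BAP. Then there is a finite-rank operator $T$ on $R_m$ with $\|T\|\leq\lambda'$ and $\|(T\otimes I)z_m\|\geq1-2\varepsilon_m$. Since $Tj_m$ factors through some $\ell_\infty^d$, we can make $(Tj_m\otimes I)\beta$ arbitrarily small in Proposition \ref{renorm}(c). Hence $1-2\varepsilon_m\leq\lambda'(1/\lambda+\varepsilon_m)$ for all $m$, and $\lambda'\geq\lambda$.

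In particular, for $\lambda>1$ the dual $R^*$ is isomorphic to $L_\infty$ and fails the MAP. The existence of duals with the approximation property and without the MAP is not new: see the recent preprint \cite{ma}, and \cite{oai} for a uniformly discrete metric space whose free space fails the BAP. Our proofs do not use those results.
\end{remark}

\begin{remark}
The weak operator Daugavet property implies the Daugavet property and is stable under projective tensor products \cite[Theorem 5.4]{mr}. So the space $X$ of Theorem \ref{square} fails it, and the MAP cannot be omitted from \cite[Theorem 3.1]{djr}.
\end{remark}

In Theorem \ref{square} both factors belong to $\mathcal D$, whereas in Theorem \ref{sharp} only the first one does. We do not know the answer to the following question.

\begin{question}
Let $X$ be an $L$-embedded space with the Daugavet property and the bounded approximation property. Must $X\pten X$ have the Daugavet property?
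\end{question}

\begin{thebibliography}{99}

\bibitem{bm} J. Becerra Guerrero and M. Mart\'in, \emph{The Daugavet property of $C^*$-algebras, $JB^*$-triples, and of their isometric preduals}, J. Funct. Anal. 224 (2005), 316--337.

\bibitem{bhv} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge Univ. Press, 2008.

\bibitem{cv} C. Castaing and M. Valadier, \emph{Convex Analysis and Measurable Multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

\bibitem{djr} S. Dantas, M. Jung and A. Rueda Zoca, \emph{Daugavet points in projective tensor products}, arXiv:2101.12518.

\bibitem{enf} P. Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. 130 (1973), 309--317.

\bibitem{ggms} N. Ghoussoub, G. Godefroy, B. Maurey and W. Schachermayer, \emph{Some topological and geometrical structures in Banach spaces}, Mem. Amer. Math. Soc. 70 (1987), no. 378.

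\bibitem{ham1} S. Hamad, \emph{On the weak operator Daugavet property and poor subspaces}, arXiv:2608.11098.

\bibitem{ham2} S. Hamad, \emph{Tensor products and the isomorphic theory of Daugavet spaces}, arXiv:2611.02060.

\bibitem{hww} P. Harmand, D. Werner and W. Werner, \emph{$M$-Ideals in Banach Spaces and Banach Algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{hei} S. Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. 313 (1980), 72--104.

\bibitem{ioa} A. Ioana, \emph{Relative property (T) for the subequivalence relations induced by the action of $SL_2(\mathbb Z)$ on $\mathbb T^2$}, Adv. Math. 224 (2010), 1589--1617.

\bibitem{kssw} V. Kadets, R. Shvidkoy, G. Sirotkin and D. Werner, \emph{Banach spaces with the Daugavet property}, Trans. Amer. Math. Soc. 352 (2000), 855--873.

\bibitem{kal} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. 55 (2004), 171--217.

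\bibitem{llr} J. Langemets, V. Lima and A. Rueda Zoca, \emph{Octahedral norms in tensor products of Banach spaces}, arXiv:1609.02062.

\bibitem{lr} G. L\'opez-P\'erez and A. Rueda Zoca, \emph{$L$-orthogonality, octahedrality and Daugavet property in Banach spaces}, arXiv:1912.09039.

\bibitem{ma} Ma Yicen, \emph{The approximation property without the bounded approximation property in a separable Banach space and its dual}, arXiv:2611.07930.

\bibitem{mr} M. Mart\'in and A. Rueda Zoca, \emph{Daugavet property in projective symmetric tensor products of Banach spaces}, arXiv:2010.15936.

\bibitem{oai} OpenAI, \emph{A uniformly discrete counterexample to bounded approximation in Lipschitz-free spaces}, preprint (2026), github.com/openai/math.

\bibitem{pis} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. 49 (2012), 237--323.

\bibitem{qll} J. Qi, Q. Liu and Y. Li, \emph{The operator Daugavet property in semifinite noncommutative $L_1$-spaces}, arXiv:2609.18044.

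\bibitem{rz} A. Rueda Zoca, \emph{Daugavet property and separability in Banach spaces}, arXiv:1611.09698.

\bibitem{rya} R. A. Ryan, \emph{Introduction to Tensor Products of Banach Spaces}, Springer, 2002.

\bibitem{wer} D. Werner, \emph{Recent progress on the Daugavet property}, Irish Math. Soc. Bull. 46 (2001), 77--97.

\bibitem{zip} M. Zippin, \emph{Banach spaces with separable duals}, Trans. Amer. Math. Soc. 310 (1988), 371--379.

\end{thebibliography}

\end{document}
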